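# A Granger–Johansen theorem for nonlinear delay equations and autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Granger representation and functional limit theorems for nonlinear error-correcting systems, in continuous and discrete time, with shocks of finite variance. The equilibrium set may be curved, the adjustment directions may depend on the state, and the lags may interact. On a connected equilibrium cone, the sign of a principal eigenvalue decides whether stochastic trends exist. Hence a system that satisfies Johansen's I(1) conditions at every nonzero equilibrium can be stationary. For threshold autoregressions the trend is a skew or Walsh Brownian motion, with a local-time drift along the threshold.

## 1. Introduction

We study the delay equation
$$dX(t)=f(\eta*X(t))\,dt+dZ(t)$$
and its discrete-time counterpart, a nonlinear vector autoregression (VAR). We ask when it generates common stochastic trends, and what those trends are.

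**Previous results.** For linear $f$, the solution is a random walk along the equilibrium space plus a stationary process. This is due to Engle and Granger [EG] and Johansen [J] for VARs, and to Nielsen [N] for delay equations. Bec and Rahbek [BR] and Saikkonen [S] allow nonlinearity in the stationary components, but their trends remain Brownian.

How an autoregression can generate *nonlinear* common trends is a long-standing problem; see [T] and [DMW]. The strongest results I know are the following.

- Duffy, Mavroeidis and Wycherley [DMW] solve it for the two-regime censored and kinked VAR. Their limits are regulated, censored and kinked Brownian motions.
- Duffy and Mavroeidis [DM] prove a representation theorem for VARs that are additively separable across lags and whose error-correction term takes values in a fixed subspace. The latter is their *common row space condition*. They also assume a joint spectral radius bound.

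Under the two structural conditions of [DM], a projection of the equation telescopes, so a fixed function of the history is an exact random walk.

**New results.** We remove both structural conditions, and no such random walk need exist.

1. Theorem 1 is a Granger representation, in continuous or discrete time, with possibly infinite delay.
2. Theorem 2 gives a necessary and sufficient condition for a nondegenerate $\sqrt N$-scale trend on a connected equilibrium cone, and identifies the limit.
3. Theorem 3 gives the limit for threshold VARs whose loadings differ between regimes.
4. Section 7 shows that every smooth elliptic diffusion with Brownian scaling that can leave the origin occurs as a trend. It also shows that no condition on $f$ alone can characterise the presence of trends.

We assume independent, identically distributed increments of $Z$, and that $f$ is homogeneous up to a small perturbation and smooth near its nonzero equilibria. These assumptions are not made in [DM], so our theorems do not contain theirs.

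**Borrowed ideas.** Projecting by the deterministic limit map is the method of Katzenberger [K]; see also Falconer [F]. Katzenberger's theorem is finite-dimensional and stops when the process leaves a compact part of a smooth manifold. Our rescaled process starts at the singular point of the equilibrium set and may return there. To treat that point we use ideas from Lamperti [L], Bass and Pardoux [BP], and Kwon and Williams [KW]. Related limits are known for special zero-drift walks [GMW] and for lattice walks with a membrane [IP, BPP].

## 2. Setting and results

Time is $\mathbb R$ or $\mathbb Z$, and $ds$ is Lebesgue or counting measure. Fix $0\le\tau\le\infty$. Let $\eta$ be an $m\times n$ matrix of signed measures on the times in $[0,\tau]$, with $\int e^{\rho u}|\eta|(du)<\infty$ for some $\rho>0$. Assume that its total mass $\bar\eta$ is injective. This holds if $X(t)$ is among the regressors $\eta*X(t)=\int\eta(du)X(t-u)$.

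Let $Z$ be a two-sided Lévy process or random walk with $Z(0)=0$, mean zero and $\operatorname{Cov}Z(1)=\Sigma>0$. The model is
$$X(t)=X(0)+\int_{[0,t)}f(\eta*X(s))\,ds+Z(t),\qquad t\ge0.\tag{1}$$

The history $X_t=X(t+\cdot)$ lies in the space $E$ of càdlàg functions on $[-\tau,0]$ with finite norm $\|\varphi\|=\sup_s e^{\rho s}|\varphi(s)|$. We give $E$ the σ-field generated by evaluations and identify vectors with constant histories. The initial history $X_0$ is deterministic. The letters $K$ and $c$ denote positive constants that may change from line to line.

**(A1)** $f=f_0+f_1$, where $f_0$ is positively homogeneous of degree one, $|f_0(z)|\le K|z|$, and $f_1$ is bounded. Both functions are Lipschitz in continuous time. In discrete time they need only be Borel.

Define the equilibrium cone and the distance to it by
$$M=\{x:f_0(\bar\eta x)=0\},\qquad M^\circ=M\setminus\{0\},\qquad d(\varphi)=\operatorname{dist}(\varphi,M).$$
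Let $S:E\to E$ be the time-one map of (1) with $f=f_0$ and $Z=0$.

**(A2)** $M$ is closed and $M^\circ\neq\emptyset$. On some open cone $O\supset\bar\eta M^\circ$, the function $f_0$ is $C^\infty$ and $f_1(z)=o(1/|z|)$ as $|z|\to\infty$.

**(A3) Error correction.** There are $\theta\in(0,1)$ and a measurable Lipschitz function $\tilde d$ with $cd\le\tilde d\le Kd$ and $\tilde d(S\varphi)\le\theta\tilde d(\varphi)$.

For Lipschitz $f_0$, (A3) says only that $d(S^k\varphi)\le d(\varphi)/2$ for some fixed $k$: take $\tilde d=\sum_{j<k}2^{j/k}d\circ S^j$. For linear $f$ it is equivalent to the hypotheses of [J] and [N]. Necessity is Theorem 1(a) below. Sufficiency follows by variation of constants, because the fundamental solution converges exponentially. Section 7 gives a criterion for nonlinear VARs.

Define the long-run forecast, the trend, and the long-run response to a shock $v$:
$$\Phi(\varphi)=\lim_kS^k\varphi,\qquad T(t)=\Phi(X_t),\qquad\Lambda(x,v)=\Phi(x+v1_{\{0\}}).$$
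For $x\in M^\circ$ put $C_x=D_v\Lambda(x,0)$. The linearised equation at $x$ has delay measure $\eta_x=Df_0(\bar\eta x)\eta$. Let $\Pi_x$ be its total mass and $G_x$ its fundamental solution.

**Theorem 1 (representation).** *Assume (A1)–(A3).*

*(a) The map $\Phi:E\to M$ exists and is smooth near $M^\circ$. The set $M^\circ$ is a smooth manifold with tangent space $\ker\Pi_x=\operatorname{ran}C_x$. Each linearisation satisfies the conditions of the linear Granger theorem, $G_x(t)\to C_x$ exponentially, and*
$$C_x=\beta_\perp\Big[\alpha_\perp^\top\Big(I+\int u\,\eta_x(du)\Big)\beta_\perp\Big]^{-1}\alpha_\perp^\top ,$$
*where the columns of $\alpha_\perp$ and $\beta_\perp$ are bases of $\ker\Pi_x^\top$ and $\ker\Pi_x$.*

*(b) We have $\sup_{t\ge0}\mathbb E|X(t)-T(t)|^2<\infty$. The field*
$$U(x,t)=\int_{(-\infty,t]}\big(G_x(t-s)-C_x\big)\,dZ(s)$$
*is stationary in $t$, and continuous and homogeneous of degree zero in $x\in M^\circ$. With $U(0,t)=0$,*
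$$X(t)=T(t)+U(T(t),t)+\mathcal R(t),$$
*where for every $\delta>0$,*
$$\lim_{R\to\infty}\limsup_{t\to\infty}\mathbb P\big(|\mathcal R(t)|>\delta,\ |T(t)|\ge R\big)=0.$$

For linear $f$ we have $T(t)=T(0)+CZ(t)$, and we recover the form of [N, Theorem 1.2].

To describe the trend in general, let $\sigma_1,\dots,\sigma_n$ be the columns of $\Sigma^{1/2}$ and set
$$Lg(x)=\frac12\sum_j\partial_h^2\,g(\Lambda(x,h\sigma_j))\Big|_{h=0}
=\tfrac12\operatorname{tr}\big(C_x\Sigma C_x^\top D^2g(x)\big)+b(x)\cdot\nabla g(x).$$
Here $b(x)=\frac12\sum_jD_v^2\Lambda(x,0)[\sigma_j,\sigma_j]$ is a drift created by the noise. By Theorem 1(a), $L$ is an elliptic operator on $M^\circ$, homogeneous of order $-2$.

Suppose that $M^\circ$ is connected. On functions homogeneous of degree two, $L$ acts as an elliptic operator on the compact manifold $M\cap\{|x|=1\}$. By the Krein–Rutman theorem there is a unique real $\kappa$ for which
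$$LV=\kappa V/|x|^2$$
has a smooth positive solution $V$ homogeneous of degree two. We extend $V$ to $\mathbb R^n\setminus\{0\}$, keeping it smooth, positive and homogeneous.

The last assumption excludes trapping in a bounded set.

**(A4)** For every $R$ there is an integer $k$ with
$$\inf_{\|\varphi\|\le R}\mathbb P_\varphi\big(\|X_k\|\ge R,\ d(X_k)\le\|X_k\|/R\big)>0.$$

It holds in discrete time if $Z(1)$ has full support, and in continuous time if $Z$ has a nondegenerate Gaussian part. Indeed, steer $X$ to a distant point of $M$ and keep it within distance one of that point until the initial history has faded. In discrete time each step has probability bounded below. In continuous time the required forcings are uniformly Lipschitz, so they lie in a compact subset of the support of $Z$.

**Theorem 2 (existence and law of the trends).** *Assume (A1)–(A3) and that $M^\circ$ is connected.*

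*(a) Suppose $\kappa>0$ and (A4) holds. Then $N^{-1/2}X(N\cdot)\Rightarrow Y$. The law of $Y$ is the unique law of a continuous $M$-valued process that starts at $0$, spends zero time at $0$, and makes*
$$g(Y(t))-\int_0^tLg(Y(s))\,ds\tag{2}$$
*a martingale for every $g\in C_c^\infty(M^\circ)$. Moreover, $Y$ is self-similar, $\mathbb P(Y(t)=0)=0$ for $t>0$, and $\mathcal R(t)\to0$ in probability. There is no stationary solution.*

*(b) If $\kappa\le0$, then $\sup_{t\le N}|X(t)|=o_P(\sqrt N)$.*

*(c) If $\kappa<0$ and $f$ is continuous, then (1) has a strictly stationary solution.*

Stationary solutions are required to have histories in $E$ that are independent of future shocks. Away from $0$, (2) is the weak form of $dY=b(Y)\,dt+C_Y\,dW$, where $W$ is a Brownian motion with covariance $\Sigma$.

For threshold models $M^\circ$ is typically disconnected, and the dynamics near the threshold affect the limit.

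**Theorem 3 (threshold models).** *Assume (A1)–(A3), discrete time and $\tau<\infty$. Suppose also that:*

- *$Z(1)$ has a continuous positive density;*
- *$M$ is a finite union of rays $\mathbb R_+e_i$, and $f_0$ is linear near each $\bar\eta e_i$;*
- *$f_1(z)=O(|z|^{-1-\epsilon_0})$ on $O$, for some $\epsilon_0>0$.*

*Write $C_{e_i}=e_iu_i^\top$, scaling $e_i$ so that $u_i^\top\Sigma u_i=1$. For $y\in M$ write $y=\sum_ir_i(y)e_i$, with $r_i\ge0$ and at most one nonzero term. Let $H$ be any matrix with $HM=0$, and put $H_i=\sum_{t\ge0}HG_{e_i}(t)$.*

*Then there are probabilities $p_i>0$ and a vector $\gamma$, independent of $X_0$, such that*
$$N^{-1/2}\Big(Z(Nt),\ X(Nt),\ \sum_{0\le s<Nt}HX(s)\Big)_{t\ge0}\Rightarrow(W,Y,J).$$
*The limit law is determined by the following properties. The process $W$ is a Brownian motion with covariance $\Sigma$ in the joint filtration, $Y$ spends zero time at $0$, and*
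$$r_i(Y(t))=\int_0^t1_{\{r_i(Y)>0\}}u_i^\top dW+p_i\ell(t),\qquad
J(t)=\sum_i\int_0^t1_{\{r_i(Y)>0\}}H_i\,dW+\gamma\ell(t).\tag{3}$$
*Here $\ell$ is continuous and nondecreasing, starts at $0$, and grows only when $Y=0$.*

Thus $Y$ is a Walsh Brownian motion, or a skew Brownian motion if there are two rays. Formula (13) gives $p_i$ and $\gamma$.

The component $J$ lets us treat several trends. Consider
$$\Delta X(t+1)=\Pi^\pm X(t)+\sum_j\Gamma_j^\pm\Delta X(t-j)+\Delta Z(t+1),$$
where the regime is the side of a hyperplane through $0$ on which $X(t)$ lies. Suppose both regimes satisfy Johansen's conditions, and that $\ker\Pi^+$ and $\ker\Pi^-$ cross the hyperplane in the same subspace $\mathcal K$.

Write $X=X'+X''$ with $X''\in\mathcal K$ and $X'\perp\mathcal K$. Then $(X',\Delta X'')$ is an autonomous system whose equilibria form two rays, and $X''$ is a partial sum of the kind in Theorem 3. If this system satisfies (A3) and the shocks have a continuous positive density, the theorem gives the limit of all of $X$. The ranges of $\Pi^+$ and $\Pi^-$ may differ.

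## 3. The deterministic system

Let $\Psi(\varphi,\omega)$ be the history at time $1$ when $f=f_0$, the initial history is $\varphi$, and $Z$ is replaced by a càdlàg path $\omega$ on $[0,1]$ with $\omega(0)=0$. We use the supremum norm for $\omega$.

The map $\Psi$ is positively homogeneous. It is smooth on a ball of fixed radius about each $(x,0)$ with $x\in M$ and $|x|=1$, with uniform bounds on each derivative. Also,
$$\|\Psi(\varphi,\omega)-S\varphi\|\le K\|\omega\|,\qquad\|S\varphi-\varphi\|\le Kd(\varphi).\tag{4}$$

In discrete time, smoothness and the first bound follow from $\Psi(\varphi,\omega)=S\varphi+\omega(1)1_{\{0\}}$. In continuous time they follow from Gronwall's inequality and smooth dependence of the Picard fixed point on parameters.

For the second bound, let $y\in M$ be nearest to $\varphi$, so that $Sy=y$. If $\|\varphi-y\|\le c|y|$, smoothness gives $\|S\varphi-y\|\le K\|\varphi-y\|$. Otherwise the same inequality follows from $\|S\varphi\|\le K\|\varphi\|$.

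**Lemma 4.** *The limit $\Phi$ exists, is homogeneous, and satisfies $\Phi\circ S=\Phi$ and*
$$\|S^k\varphi-\Phi\varphi\|\le K\theta^kd(\varphi).$$
*On balls of a fixed radius about the unit vectors of $M$, every derivative of $S^k$ converges uniformly to the corresponding derivative of $\Phi$, which is bounded. With $A_x=DS(x)$ and $P_x=D\Phi(x)$, we have $\|A_x^k-P_x\|\le K\theta^k$.*

*Proof.* By (A3) and (4),
$$\|S^{k+1}\varphi-S^k\varphi\|\le K\theta^kd(\varphi).$$
This proves the first sentence. For $y\in M^\circ$ we have $d(\varphi)\le\|\varphi-y\|$, so differentiation at $y$ gives $\|A_y^{k+1}-A_y^k\|\le K\theta^k$. In particular, the powers of $A_y$ are uniformly bounded.

Let $\varphi$ be close to a unit vector of $M$ and put $y=\Phi\varphi$. The orbit of $\varphi$ stays in a ball where $S$ is smooth, and $\|DS(S^j\varphi)-A_y\|\le K\theta^j$. By the discrete Gronwall inequality, all products $DS(S^k\varphi)\cdots DS(S^j\varphi)$ are uniformly bounded.

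By the chain rule, $D^iS^{k+1}$ equals $DS(S^k\varphi)D^iS^k$ plus a polynomial in lower derivatives of $S^k$ with bounded coefficients. Induction on $i$ shows that $\|D^iS^k\|$ grows at most polynomially in $k$.

Put $u=S^{k+1}-S^k$. On a ball of half the radius, finite differences with small step $h$ give
$$\|D^iu\|\le K_i\big(h^{-i}\sup\|u\|+h\sup\|D^{i+1}u\|\big).$$
With $h$ a small multiple of $\theta^{k/(i+1)}$, this bound is summable in $k$. The remaining claims follow. ∎

*Proof of Theorem 1(a).* On a neighbourhood of $M^\circ$ in $\mathbb R^n$, the map $\Phi$ is a smooth retraction onto $M^\circ$. The image of a smooth retraction is a submanifold, and its tangent space at $x$ is $\operatorname{ran}P_x$.

Differentiating $f_0(\bar\eta x)=0$ along $M^\circ$ gives $\operatorname{ran}P_x\subset\ker\Pi_x$. Conversely, each $y\in\ker\Pi_x$ is a constant solution of the linearised equation, so $P_xy=y$.

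Lemma 4 gives $G_x(t)v\to P_x(v1_{\{0\}})=C_xv$ exponentially. Apply variation of constants to the constant solution $y$ and let $t\to\infty$:
$$y=C_x\Big(y+\int_{[0,\infty)}\eta_x((s,\infty))\,y\,ds\Big).$$
Hence $\operatorname{ran}C_x=\ker\Pi_x$.

Every solution of the linearised equation converges, so every characteristic root other than the unit root is stable. The transform of $G_x$ is the inverse characteristic matrix. Since $G_x-C_x$ decays exponentially, the unit root is a simple pole. The rank condition and the formula for $C_x$ follow from the linear theory; see [J] and [N, Proposition 3.4 and Remark 3.6]. ∎

## 4. One-step estimates

For integers $k$ write $T_k=T(k)$, $d_k=d(X_k)$ and $\omega_{k+1}=Z(k+\cdot)-Z(k)$. The histories $X_k$ form a Markov chain, whose transition operator we call $\mathcal P$. We have
$$X_{k+1}=\Psi(X_k,\omega_{k+1}+\pi_{k+1}),\qquad\pi_{k+1}(s)=\int_{[k,k+s)}f_1(\eta*X(u))\,du.$$
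Always $\|\pi_{k+1}\|\le K$. By (A2), $\|\pi_{k+1}\|=o(1/|x|)$ as $x\to\infty$ in $M$, uniformly on the event $\|X_k-x\|+\|\omega_{k+1}\|\le c|x|$.

By (A3), (4) and Lemma 4,
$$\tilde d(X_{k+1})\le\theta\tilde d(X_k)+K(1+\|\omega_{k+1}\|),\qquad|T_{k+1}-T_k|\le K(1+d_k+\|\omega_{k+1}\|).\tag{5}$$
The second bound also holds for $\|X_t-T_k\|$ when $k\le t\le k+1$.

Doob's inequality gives $\mathbb E\|\omega_1\|^2<\infty$. Iterating (5) shows that all $d_k$ are stochastically dominated by one square-integrable variable. Therefore
$$(d_k^2)\text{ is uniformly integrable},\qquad\max_{k\le N}(d_k+\|\omega_k\|)=o_P(\sqrt N).\tag{6}$$

*Proof of Theorem 1(b).* The moment bound follows from $|X(t)-T(t)|\le Kd(X_t)$.

Divide the time before $t$ into unit blocks, with noise $\omega^{(i)}$ on $(t-i-1,t-i]$. Block $i$ contributes
$$\big[(A_x^i-P_x)D_\omega\Psi(x,0)\,\omega^{(i)}\big](0)$$
to $U(x,t)$. This term is continuous and homogeneous of degree zero in $x$, and is bounded by $K\theta^i\|\omega^{(i)}\|$. So the series defining $U$ converges uniformly in $x$.

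Fix $j$, and put $\varphi=X_{t-j}$ and $x=\Phi\varphi$. Outside an event of arbitrarily small probability, uniformly in $t\ge j$, the quantities $d(\varphi)$ and $\|\omega^{(i)}\|$ for $i<j$ are bounded by a constant. Then $|T(t)-x|$ is bounded too.

The second derivatives of $\Psi$ and $\Phi$ near $x$ are $O(1/|x|)$. Hence, as $|x|\to\infty$,
$$X_t-x=A_x^j(\varphi-x)+\sum_{i<j}A_x^iD_\omega\Psi(x,0)\,\omega^{(i)}+o(1),\qquad T(t)-x=P_x(X_t-x)+o(1).$$
Subtract, and use $P_xA_x=P_x$. Then $X(t)-T(t)$ equals the first $j$ terms of $U(x,t)$, up to an error $K\theta^jd(\varphi)+o(1)$. In those terms $x$ may be replaced by $T(t)$, since their directions differ by $o(1)$. The remaining terms of $U$ are $O_P(\theta^j)$. Now let $j\to\infty$. ∎

For $\frac12\le a\le1$, call $g$ *$a$-regular* if it is smooth on $\mathbb R^n\setminus\{0\}$, $g(0)=0$, and $|D^jg(x)|\le|x|^{2a-j}$ for $0\le j\le3$. With $x=\Phi\varphi$ and $Lg(0)=0$, put
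$$\mathcal E_g(\varphi)=\mathbb E_\varphi g(T_1)-g(x)-Lg(x).$$

**Lemma 5.** *The following hold uniformly over $a$-regular $g$.*

*(i) If $d(\varphi)\le c|x|$, then $|\mathcal E_g(\varphi)|\le|x|^{2a-2}\big(Kd(\varphi)/|x|+o(1)\big)$ as $|x|\to\infty$.*

*(ii) If $a=1$, then $|\mathcal E_g(\varphi)|\le K(1+d(\varphi)^2)$ for all $\varphi$.*

*(iii) If $a=1$ and $g$ vanishes on $\{|x|\le R\}$, then $\sup_k\mathbb E|\mathcal E_g(X_k)|\le\epsilon(R)$, where $\epsilon(R)\to0$ as $R\to\infty$.*

*Proof.* (i) Put $F(\varphi,\omega)=g(\Phi\Psi(\varphi,\omega))$, so that $F(\varphi,0)=g(x)$. Within distance $c|x|$ of $(x,0)$ we have $\|D^jF\|\le K|x|^{2a-j}$ for $j\le3$.

On the event $\|\omega\|\le c|x|$, dropping $\pi_1$ costs $o(|x|^{2a-2})$, and we expand to second order in $\omega$. On the complement, $g(T_1)$ and each Taylor term are bounded by $K|x|^{2a-2}\|\omega\|^2$. The expected Taylor remainder is therefore at most
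$$K|x|^{2a-2}\,\mathbb E\big[\|\omega\|^2\min(1,\|\omega\|/|x|)\big]=o(|x|^{2a-2}).$$
Replacing $D^2_\omega F(\varphi,0)$ by $D_\omega^2F(x,0)$ costs $K|x|^{2a-3}d(\varphi)$. It remains to show that
$$\mathbb E\,D_\omega F(\varphi,0)[\omega]=0,\qquad\mathbb E\,D^2_\omega F(x,0)[\omega,\omega]=2Lg(x).$$
In discrete time this is immediate.

In continuous time, first replace $\Phi$ by $\psi\mapsto(S^k\psi)(0)$. The first variation of the solution is an integral of a bounded deterministic kernel against $d\omega$, so it has mean zero. By variation of constants, the second variation is a deterministic integral of products of two such integrals. The Itô isometry gives
$$\mathbb E\,D_\omega^2F(x,0)[\omega,\omega]=\sum_j\int_0^1D^2_\omega F(x,0)[\sigma_j1_{[s,1]},\sigma_j1_{[s,1]}]\,ds.$$
Both identities persist as $k\to\infty$, by Lemma 4. Time invariance gives $F(x,v1_{[s,1]})=g(\Lambda(x,v))$, so the right side is $2Lg(x)$.

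(ii) If $|x|$ is large and $d(\varphi)\le c|x|$, use (i). Otherwise $\|\varphi\|\le K(1+d(\varphi))$, and each term of $\mathcal E_g$ satisfies the bound.

(iii) By (ii) and (6), it suffices to consider $\varphi$ with $d(\varphi)$ bounded. If $\|\varphi\|$ is large, use (i). If $\|\varphi\|$ is bounded, then for large $R$ the error is at most $\mathbb E_\varphi[|T_1|^2;|T_1|>R]$. This tends to zero uniformly, by (5). ∎

## 5. Proof of Theorem 2

### 5.1 Tightness

This step does not use connectedness. Put $Y^N(t)=N^{-1/2}T_{\lfloor Nt\rfloor}$. By (5) and (6), it differs from $N^{-1/2}X(Nt)$ by $o_P(1)$, locally uniformly.

By Lemma 5(ii), $|T_k|^2-K\sum_{j<k}(1+d_j^2)$ is a supermartingale. Optional stopping gives
$$\mathbb E|T_N|^2\le KN,\qquad\mathbb P\big(\max_{k\le N}|T_k|^2>RN\big)\le K/R.\tag{7}$$

Let $g\in C_c^\infty(\mathbb R^n\setminus\{0\})$. The functions $Ng(\cdot/\sqrt N)$ are $1$-regular up to a fixed constant. In the Doob decomposition of $g(Y^N)$, the compensator and the predictable bracket therefore have increments at most $K(1+d_k^2)/N$, by Lemma 5(ii) and (5).

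By (6), the partial-sum processes of these bounds are tight with continuous limits. Hence $g(Y^N)$ is tight [JS, Theorem VI.4.13], and its jumps vanish. Such $g$ approximate the coordinate functions uniformly on compact sets. With (7), this shows that $Y^N$ is tight with continuous limits.

By Lemma 5(iii), every limit point satisfies (2).

### 5.2 The case $\kappa\le0$

Fix $\delta>0$. Choose a smooth convex $\psi$ with $\psi=0$ on $[0,1]$, $\psi'=1$ on some interval $[K_\delta,\infty)$, and $t\psi''(t)\le\delta$. This is possible because $\int_1^\infty dt/t=\infty$.

Put $g_R=R^2\psi(V/R^2)$. It is $1$-regular up to a constant depending on $\delta$ but not on $R$, and it vanishes on $\{|x|\le cR\}$. Since $|\nabla V|^2\le KV$,
$$Lg_R\le\psi'(V/R^2)LV+K\delta.$$
Lemma 5(iii) gives
$$\mathbb Eg_R(T_N)-g_R(T_0)\le\sum_{k<N}\mathbb E\big[\psi'(V(T_k)/R^2)\,LV(T_k)\big]+N\big(K\delta+\epsilon_\delta(R)\big),\tag{8}$$
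where $\epsilon_\delta(R)\to0$ as $R\to\infty$.

If $\kappa\le0$, the sum is nonpositive, and $g_R\ge V-K_\delta R^2$. Let $N\to\infty$, then $R\to\infty$, then $\delta\to0$. This gives $\mathbb EV(T_N)=o(N)$. So every limit point of $Y^N$ is zero, which proves (b).

If $\kappa<0$, then $LV\le-c$ on $M^\circ$. Now (8) and (6) give
$$\lim_{R\to\infty}\limsup_N\frac1N\sum_{k<N}\mathbb P(\|X_k\|>R)=0.$$

We finish by the Krylov–Bogoliubov argument. Shift $(X,Z)$ by an independent uniform time in $[0,N)$ and recentre $Z$. The norms of the shifted histories are tight, locally uniformly in time. The shifted noise has a fixed law, and $X-Z$ has tight local Lipschitz constants. Hence the shifted pairs are tight in the Skorokhod space over the whole time axis.

Any limit is shift invariant and has histories in $E$ that are independent of future shocks. Delays beyond $u$ contribute at most $\|X_s\|\int_{(u,\infty)}e^{\rho v}|\eta|(dv)$ to $\eta*X(s)$. So the convolutions converge for $ds$-almost every $s$. Since $f$ is continuous, the limit solves (1). This proves (c).

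### 5.3 The time spent near the vertex

For small $\varepsilon>0$ let
$$\mathcal G=\{\varphi:\Phi\varphi\ne0,\ \tilde d(\varphi)\le\varepsilon|\Phi\varphi|\}.$$
Off $\mathcal G$ we have $\|\varphi\|\le Kd(\varphi)$.

Suppose $X_0\in\mathcal G$, $|T_0|$ is large and $\|\omega_1\|\le c|T_0|$, with $c$ small depending on $\varepsilon$. Since $\Phi\circ S=\Phi$ and $\Phi$ is smooth near $T_0$, we have $|T_1-T_0|\le K(1+\|\omega_1\|)$. With the contraction in (5), this gives $X_1\in\mathcal G$. Thus leaving $\mathcal G$ requires a shock of order $|T_0|$.

**Lemma 6.** *Assume (A1)–(A4). Suppose some smooth positive $V$, homogeneous of degree two, has $LV>0$ on $M^\circ$. Then for every $R$ and $t$,*
$$\sum_{k<N}\mathbb P(\|X_k\|\le R)=o(N),\qquad\lim_{\delta\to0}\limsup_N\frac1N\sum_{k<Nt}\mathbb P(|T_k|\le\delta\sqrt N)=0.$$
*In particular, every limit point of $Y^N$ spends zero time at $0$.*

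*Proof.* For $a<1$ close to $1$, the chain rule gives $LV^a\ge c|x|^{2a-2}$. Take $\varepsilon$ small and apply Lemma 5(i). For $\varphi\in\mathcal G$ with $x=\Phi\varphi$ large,
$$\mathbb E_\varphi\big[V^a(T_1)1_{\mathcal G}(X_1)\big]\ge V^a(x)+c|x|^{2a-2}.$$
Here the indicator costs only $K\mathbb E[\|\omega_1\|^{2a};\|\omega_1\|>c|x|]=o(|x|^{2a-2})$.

For large $R_0$ put $w=(V^a\circ\Phi-R_0)^+1_{\mathcal G}$. Then on all of $E$,
$$\mathcal Pw-w\ge c|\Phi|^{2a-2}1_{\{w>0\}}.\tag{9}$$
Where $w>0$ this follows from the previous display. Where $w=0$ it says only that $\mathcal Pw\ge0$. By (7),
$$\sum_{k<N}\mathbb E(\mathcal Pw-w)(X_k)\le\mathbb Ew(X_N)\le KN^a.\tag{10}$$

For large $R$, the event in (A4) implies $w(X_k)>0$. Also, for that fixed $k$, $T_k$ is bounded in $L^2$ uniformly over $\|X_0\|\le R$. So (9) gives $\mathcal P^k(\mathcal Pw-w)\ge c_R>0$ on this ball. The first claim now follows from (10).

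By (9) and (10),
$$\sum_{k<Nt}\mathbb P\big(w(X_k)>0,\ |T_k|\le\delta\sqrt N\big)\le K_t\,\delta^{2-2a}N.$$
If $w(X_k)=0$ and $R$ is large, then $\|X_k\|\le R$ or $d_k\ge cR$. The first case is covered by the first claim. The second has uniformly small probability, by (6). ∎

### 5.4 Uniqueness of the limit

**Lemma 7.** *Let $M^\circ$ be connected. A continuous $M$-valued process that satisfies (2) and spends zero time at $0$ is determined in law by its initial distribution.*

*Proof.* Suppose first that $Y(0)=0$, and fix $\lambda>0$. The measure $\lambda\int_0^\infty e^{-\lambda t}\mathbb P(Y(t)\in\cdot)\,dt$ is a probability on $M^\circ$. By (2) and elliptic regularity, it has a smooth density $u$ with respect to surface measure, and $L^*u=\lambda u$. We show that this equation has only one probability solution, using two facts.

*Comparison.* Let $z$ be an integrable solution with $z<0$ on $\{|x|=r\}$. Then $z\le0$ on $\{|x|\ge r\}$.

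To see this, put $\tilde z=z^+1_{\{|x|>r\}}$. Kato's inequality gives $L^*\tilde z\ge\lambda\tilde z$ in distributions. Test against $\chi(x/R)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near $0$:
$$\lambda\int\tilde z\,\chi(\cdot/R)\le KR^{-2}\int\tilde z.$$
Letting $R\to\infty$ gives $\tilde z=0$.

*Harnack inequality.* A nonzero nonnegative solution $z$ is positive, and
$$\max_{|x|=r}z\le K\min_{|x|=r}z\qquad(0<r\le1).$$
Indeed, $z(r\cdot)$ solves $L^*z=\lambda r^2z$ on a fixed connected annulus. So the elliptic Harnack inequality [GT, Corollary 8.21] applies with a constant independent of $r$.

Now let $u$ and $v$ be two probability solutions, and put $z=u-(\inf u/v)\,v\ge0$. Let $m_-(r)$ and $m_+(r)$ be the minimum and maximum of $z/v$ on $\{|x|=r\}$. By comparison,
$$m_-(r)\le z/v\le m_+(r)\quad\text{on }\{|x|\ge r\}.$$
Since $\inf z/v=0$, we get $m_-(r)\to0$ as $r\to0$. By Harnack, $m_+(r)\le K^2m_-(r)\to0$. Hence $z=0$, and $u=v$ by normalisation.

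For another starting point, the law up to the first visit to $0$ is unique, because $L$ is smooth and elliptic on $M^\circ$. Conditionally on the past at that visit, the subsequent process satisfies the hypotheses and starts at $0$. So all resolvents, and hence all one-dimensional distributions, are determined.

The hypotheses are preserved by conditioning and time shifts. The standard induction [EK, Theorem 4.4.2] therefore determines all finite-dimensional distributions. ∎

Section 5.1 and Lemmas 6 and 7 give the convergence in Theorem 2(a). Uniqueness gives self-similarity. So $\mathbb P(Y(t)=0)$ is constant for $t>0$, and it must be zero because $Y$ spends zero time at $0$. Hence $|T(t)|\to\infty$ in probability, and Theorem 1(b) gives $\mathcal R(t)\to0$ in probability.

Finally, integrating the first claim of Lemma 6 against a stationary initial law would give $\mathbb P(\|X_0\|\le R)=0$ for every $R$. So there is no stationary solution. ∎

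## 6. Proof of Theorem 3

Here $E$ is finite-dimensional, and $\mathcal P^{\tau+1}$ has a density bounded below on bounded sets. So the chain is irreducible, bounded sets are small, and (A4) holds.

The map $\Phi$ is linear near each ray. Thus $b=0$, and Lemma 6 applies with $V=|x|^2$.

Write $\xi_k=\Delta Z(k)$, $r_i(\varphi)=r_i(\Phi\varphi)$ and $r=\sum_ir_i$. Put
$$J_k=\sum_{0\le s<k}HX(s)+\sum_{j\ge0}H(S^jX_k)(0),\qquad Q_k=\big((r_i(X_k))_i,\ J_k\big).$$
The second sum in $J_k$ is $O(d_k)$, and
$$J_{k+1}-J_k=\sum_{j\ge0}H\big(S^jX_{k+1}-S^{j+1}X_k\big)(0).$$
Hence $|Q_{k+1}-Q_k|\le K(1+d_k+|\xi_{k+1}|)$. Define the drift
$$\nu(\varphi)=\big((\nu_i(\varphi))_i,\ \nu_J(\varphi)\big)=\mathbb E_\varphi(Q_1-Q_0).$$

Suppose $\varphi\in\mathcal G$ has its trend on ray $i$, and $r=r(\varphi)$ is large. On the event $|\xi_1|\le cr$ we have $X_1\in\mathcal G$, and linearity gives
$$Q_1-Q_0=B_i\big(\xi_1+f_1(\eta*\varphi(0))\big).$$
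Here $B_iv$ has $r_i$-component $u_i^\top v$, $J$-component $H_iv$, and all other components zero. Consequently
$$\mathbb E_\varphi|Q_1-Q_0-B_i\xi_1|+\mathbb E_\varphi\big[\|X_1\|;X_1\notin\mathcal G\big]\le Kh(r),\tag{11}$$
where
$$h(r)=(1+r)^{-1-\epsilon_0}+\mathbb E\big[|\xi_1|;|\xi_1|>cr\big].$$
The function $h$ is decreasing. It is integrable because $\mathbb E|\xi_1|^2<\infty$.

**Step 1: recurrence and integrability of the drift.** Given $a_1>0$, choose $r_0$ with $a_1\int_{r_0}^\infty h\le1$. Define a concave function $\psi$ on $\mathbb R$ by
$$\psi(0)=0,\qquad\psi'(r)=1+a_1\int_{r\vee r_0}^\infty h\ \in[1,2].$$
For $r\ge r_0+1$ and real $\zeta$, monotonicity of $h$ gives
$$\psi(r+\zeta)\le\psi(r)+\psi'(r)\zeta-\tfrac12a_1h(r)\min(\zeta^-,1)^2.\tag{12}$$

Put $F=\psi(r)+a_2\tilde d\,1_{\mathcal G^c}$, so that $F\ge c\|\varphi\|$. On $\mathcal G$ with $r$ large, (11) and (12) with $\zeta=u_i^\top\xi_1$ give
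$$\mathcal PF-F\le-(ca_1-K-Ka_2)\,h(r).$$
Off $\mathcal G$, (5) gives
$$\mathcal PF-F\le K(1+\tilde d)+a_2\big(K-(1-\theta)\tilde d\big).$$
The constants in these two bounds do not depend on $a_1$ or $a_2$. Choose $a_2$ large, and then $a_1$ large. For some ball $\mathcal B$ we obtain
$$\mathcal PF-F\le-c|\nu|+K1_{\mathcal B}.$$

By the drift criterion [MT, Theorem 9.1.8], the chain is Harris recurrent. Let $\mu$ be its σ-finite invariant measure, so that $0<\mu(\mathcal B)<\infty$. The last inequality bounds the expected sum of $|\nu|$ over an excursion from $\mathcal B$. The excursion formula for $\mu$ [MT, Theorem 10.4.9] then gives $\mu(|\nu|)<\infty$.

**Step 2: every ray has positive weight.** For large $R$ put
$$w_i=(3r_i-\psi(r_i)-R)^+1_{\mathcal G}.$$
With $a_1$ large, (11) and (12) give $\mathcal Pw_i-w_i\ge h(r)1_{\{w_i>0\}}$, as in (9). The set $\{w_i>0\}$ has nonempty interior, so $\mathcal P^{\tau+1}(\mathcal Pw_i-w_i)\ge c1_{\mathcal B}$. Since $w_i\le2r_i$,
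$$c\sum_{j<N-\tau-1}\mathcal P^j1_{\mathcal B}\le\mathcal P^Nw_i\le2r_i+2\sum_{j<N}\mathcal P^j\nu_i.$$

Divide by $\sum_{j<N}\mathcal P^j1_{\mathcal B}$, which tends to infinity. By the Chacon–Ornstein ratio theorem [R, Chapter 4], the right side tends $\mu$-almost everywhere to $2\mu(\nu_i)/\mu(\mathcal B)$. Hence $\mu(\nu_i)>0$. Define
$$p_i=\frac{\mu(\nu_i)}{\sum_j\mu(\nu_j)},\qquad\gamma=\frac{\mu(\nu_J)}{\sum_j\mu(\nu_j)},\tag{13}$$
where $j$ runs over the rays.

**Step 3: the limit satisfies (3).** Let
$$\ell_k=\frac{\sum_i\mu(\nu_i)}{\mu(\mathcal B)}\sum_{j<k}1_{\mathcal B}(X_j).$$
The pathwise ratio theorem for Harris chains [MT, Theorem 17.3.2] gives, almost surely,
$$\sum_{j<k}\nu(X_j)=\big((p,\gamma)+o(1)\big)\ell_k.$$
Both $r(X_N)$ and its martingale part are $O_P(\sqrt N)$, so $\ell_N=O_P(\sqrt N)$. The compensator of $Q$ is therefore $(p,\gamma)\ell_k+o_P(\sqrt N)$, uniformly for $k\le N$.

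Set $B(y)=B_i$ on the open ray $i$, and $B(0)=0$. The martingale increment of $Q$ differs from $B(T_k)\xi_{k+1}$ by a martingale difference whose conditional variance is at most $K(1+d_k^2)$. By the identity preceding (11), that variance tends to zero as $\|X_k\|\to\infty$ with $d_k$ bounded. By (6) and Lemma 6, the expected sum of these variances up to time $N$ is $o(N)$. Thus, uniformly for $k\le N$,
$$Q_k=\sum_{j<k}B(T_j)\xi_{j+1}+(p,\gamma)\ell_k+o_P(\sqrt N).$$

After rescaling, the martingale sum and $Y^N$ are tight with continuous limits. Summing the $r_i$-components shows that the same holds for $\ell$, and then for $J$. Every limit of $\ell$ is nondecreasing and constant while $Y\neq0$.

The function $B$ is bounded, and is continuous away from $0$. Cut it off continuously near $0$; Lemma 6 makes the resulting error small in $L^2$. Convergence of stochastic integrals [JS, Theorem VI.6.22] then gives (3).

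**Step 4: uniqueness.** Let $(W,Y,J)$ satisfy (3), with $Y$ spending zero time at $0$. On ray $i$, the resolvent density of $Y$ is an integrable solution of $\frac12u''=\lambda u$. So it equals $c_ie^{-\sqrt{2\lambda}\,r}$.

By (3), $\mathbb Er_i(Y(t))=p_i\mathbb Er(Y(t))$, which forces $c_i=p_i\sqrt{2\lambda}$. The conditioning argument of Lemma 7 now determines the law of $Y$.

On each ray choose an orthogonal matrix with first row $u_i^\top\Sigma^{1/2}$. Rotating $\Sigma^{-1/2}dW$ by these matrices gives a standard Brownian motion $(W_1,W')$, where $W_1$ is the martingale part of $r(Y)$. Both $W_1$ and $\ell$ are determined by $Y$.

Tilt the measure by the exponential martingale of $\int g\cdot dW'$, with $g$ deterministic, bounded and compactly supported. Then $W_1$ remains a Brownian motion, so the law of $Y$ is unchanged. These exponentials are total in $L^2(\sigma(W'))$. Hence $Y$ and $W'$ are independent. Since $W$ and $J$ are determined by $(Y,W')$, the joint law is unique. ∎

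## 7. Consequences and examples

### 7.1 The function $f$ does not determine whether there are trends

Take $\tau=0$, $\eta=I\delta_0$ and $X=(x,y)\in\mathbb R^2\times\mathbb R^2$, in either continuous or discrete time. Let
$$f(x,y)=\Big(-\frac{2\langle x,y\rangle\,x}{|x|^2+|y|^2},\ -y\Big),\qquad
\Sigma=\begin{pmatrix}I&c_0I\\c_0I&I\end{pmatrix},\quad|c_0|<1,$$
with $f(0)=0$ and Gaussian noise. Then $M=\{y=0\}$, and (A1)–(A4) hold with $\tilde d=|y|$. At every nonzero equilibrium, the linearisation is I(1) with two common trends.

The noise-free motion of $x$ is radial. With $z=x+v_1$ it gives
$$|\Lambda(x,v)|=|z|-2\langle z/|z|,v_2\rangle+O(|v|^3).$$
The quadratic part of $|\Lambda|^2$ is $|v_1|^2-4\langle v_1,v_2\rangle+4\langle x/|x|,v_2\rangle^2$. Taking its expectation gives
$$\kappa=L|x|^2=6-8c_0.$$
The same equation therefore has a two-dimensional stochastic trend when $c_0<3/4$, and a stationary solution when $c_0>3/4$. Only the correlation of the shocks has changed.

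### 7.2 Every homogeneous elliptic generator occurs

Let $q\ge2$. On $\mathbb R^q\setminus\{0\}$, let $a(x)$ be a smooth positive definite matrix, homogeneous of degree $0$. Let $b(x)$ be a smooth vector field, homogeneous of degree $-1$.

Choose $s>0$ with $a>s^2I$ everywhere, and put $A=(a-s^2I)^{1/2}$. Let $\chi$ be a smooth, compactly supported cutoff equal to $1$ near $0$. Consider the first-order VAR on $\mathbb R^{2q}$ with
$$f(x,y)=\Big(\chi\big(|y|^2/|x|^2\big)\big(A(x)y+b(x)|y|^2/q\big),\ -y\Big),$$
where the first component is $0$ when $x=0$. Take Gaussian shocks with $\Sigma=\operatorname{diag}(s^2I,I)$.

Again $M=\{y=0\}$ and (A1)–(A4) hold. For small $v$,
$$\Lambda(x,v)=x+v_1+A(x+v_1)v_2+b(x+v_1)|v_2|^2/q.$$
Hence $L=\frac12\operatorname{tr}(aD^2)+b\cdot\nabla$. Thus all such generators arise in Theorem 2, even with linear cointegrating relations.

### 7.3 Regimes need not be equally likely

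Let
$$\Delta x(t+1)=\alpha_{\pm}\,y(t)+\xi'_{t+1},\qquad y(t+1)=\xi''_{t+1},$$
where $\pm$ is the sign of $x(t)$ and the shocks are independent standard normals. Theorem 3 applies with $\tilde d=|y|$.

The trend $x+\alpha_\pm y$ is a martingale. It equals $s_+r_+-s_-r_-$, where $s_\pm=(1+\alpha_\pm^2)^{1/2}$. By (13), $s_+p_+=s_-p_-$, and so
$$\lim_{t\to\infty}\mathbb P(x(t)>0)=\frac{s_-}{s_++s_-}.$$
For the kinked Brownian limits of [DMW] started at zero, the corresponding probability is always $1/2$.

### 7.4 A criterion for (A3)

Consider a finite-order VAR satisfying (A1) and (A2), with Lipschitz $f_0$. Then (A3) holds if and only if:

- $d(S^k\varphi)\to0$ for every $\varphi$;
- $M^\circ$ is a smooth manifold with tangent spaces $\ker\Pi_x$;
- each linearisation satisfies Johansen's I(1) conditions.

Necessity follows from Theorem 1(a). For sufficiency, let $x\in M$ be a unit vector. By the linear theory, $A_x^k$ converges to a projection $P_x$ onto the tangent space. Choose $k$ with $\|A_x^k-P_x\|\le1/4$.

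Let $y\in M$ be nearest to $\varphi$. As $\varphi\to x$,
$$S^k\varphi=y+A_x^k(\varphi-y)+o(d(\varphi)),$$
and $y+P_x(\varphi-y)$ is within $o(d(\varphi))$ of $M$. Hence $d(S^k\varphi)\le d(\varphi)/2$ near $x$.

Near a unit history outside $M$, the same inequality holds for some $k$, by the first condition and continuity. Compactness and homogeneity bound $k$ uniformly. Iteration then gives $d(S^k\varphi)\le Ke^{-ck}d(\varphi)$, which implies (A3). No joint spectral radius condition is needed.

## References

- [BP] R. Bass and É. Pardoux, Uniqueness for diffusions with piecewise constant coefficients, *Probab. Theory Related Fields* 76 (1987).
- [BPP] V. Bogdanskii, I. Pavlyukevich and A. Pilipenko, Limit behaviour of random walks on $\mathbb Z^m$ with two-sided membrane, arXiv:2108.02193.
- [BR] F. Bec and A. Rahbek, Vector equilibrium correction models with non-linear discontinuous adjustments, *Econom. J.* 7 (2004).
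- [DM] J. Duffy and S. Mavroeidis, Common trends and long-run identification in nonlinear structural VARs, arXiv:2404.05349.
- [DMW] J. Duffy, S. Mavroeidis and S. Wycherley, Cointegration with occasionally binding constraints, arXiv:2211.09604.
- [EG] R. Engle and C. Granger, Co-integration and error correction, *Econometrica* 55 (1987).
- [EK] S. Ethier and T. Kurtz, *Markov Processes*, Wiley, 1986.
- [F] K. Falconer, Differentiation of the limit mapping in a dynamical system, *J. London Math. Soc.* 27 (1983).
- [GMW] N. Georgiou, A. Mijatović and A. Wade, Invariance principle for non-homogeneous random walks, arXiv:1801.07882.
- [GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [IP] A. Iksanov and A. Pilipenko, A functional limit theorem for locally perturbed random walks, arXiv:1504.06930.
- [J] S. Johansen, Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models, *Econometrica* 59 (1991).
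- [JS] J. Jacod and A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
- [K] G. Katzenberger, Solutions of a stochastic differential equation forced onto a manifold by a large drift, *Ann. Probab.* 19 (1991).
- [KW] Y. Kwon and R. Williams, Reflected Brownian motion in a cone with radially homogeneous reflection field, *Trans. Amer. Math. Soc.* 327 (1991).
- [L] J. Lamperti, Criteria for the recurrence or transience of stochastic process I, *J. Math. Anal. Appl.* 1 (1960).
- [MT] S. Meyn and R. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
- [N] M. S. Nielsen, On non-stationary solutions to MSDDEs: representations and the cointegration space, arXiv:1903.02066.
- [R] D. Revuz, *Markov Chains*, 2nd ed., North-Holland, 1984.
- [S] P. Saikkonen, Stability results for nonlinear error correction models, *J. Econometrics* 127 (2005).
- [T] D. Tjøstheim, Some notes on nonlinear cointegration, *Econometric Rev.* 39 (2020).
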